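\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dive}{\operatorname{div}}

\title[Horizontal quasiconvexity via horizontal lines]{Short proofs of the
second-order conditions for horizontal quasiconvexity and of convexity
preserving for horizontal curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main results of Kijowski, Liu, Zhang and Zhou
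on horizontally quasiconvex (h-quasiconvex) functions in the Heisenberg group.
Their second-order viscosity conditions follow, without computing derivatives
of any particular test function, from the fact that the radial lines of
cylindrical coordinates are horizontal. Their h-quasiconvexity preserving
theorem for horizontal curvature flow follows by using a single horizontal
segment as a barrier. We assume the same comparison principle as they do, but
need no game approximation, uniform h-quasiconvexity, growth condition or
star-shapedness.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The subject of this paper is the link, established by Kijowski, Liu, Zhang and
Zhou \cite{KLZZ}, between quasiconvexity in the Heisenberg group and a
degenerate elliptic operator. Our aim is to simplify the proofs of their main
theorem and of its application to curvature flow.

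We realize the Heisenberg group $\H$ as $\R^3$ with the product
\[
(x,y,z)\cdot(x',y',z')=\Big(x+x',\ y+y',\ z+z'+\tfrac12(xy'-x'y)\Big)
\]
and the left-invariant vector fields $X_1=\partial_x-\frac y2\partial_z$,
$X_2=\partial_y+\frac x2\partial_z$. The horizontal gradient of $\varphi$ is
$\nabla_H\varphi=(X_1\varphi,X_2\varphi)$, and $(\nabla_H^2\varphi)^\star$ is
the matrix with entries $\frac12(X_iX_j+X_jX_i)\varphi$.

A \emph{horizontal direction} is an element $v=(\eta,0)$ with $\eta\in\R^2$,
$|\eta|=1$. The curve $s\mapsto p\cdot sv$ is a straight line in $\R^3$, called
a \emph{horizontal line}, and its segments are called horizontal. A set is
\emph{h-convex} if it contains each horizontal segment whose endpoints it
contains \cite{DGN}. A function $f$ on an h-convex set $\Omega$ is
\emph{h-quasiconvex} if
\[
f\le\max\{f(p),f(q)\}\quad\text{on every horizontal segment }[p,q]\subset\Omega.
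\]

\subsection{Second-order conditions for horizontal quasiconvexity}
For a smooth function $\varphi$, set
\begin{equation}\label{eq:L}
L[\varphi](p)=\min\big\{\la(\nabla_H^2\varphi)^\star(p)\eta,\eta\ra:\
\eta\in\R^2,\ |\eta|=1,\ \la\nabla_H\varphi(p),\eta\ra=0\big\}.
\end{equation}
The main theorem of \cite{KLZZ} reads as follows.

\begin{thm}[Conditions for h-quasiconvexity {\cite[Theorem 1.1]{KLZZ}}]
\label{thm:main}
Let $\Omega\subset\H$ be open and h-convex, and let $f\in USC(\Omega)$.
\begin{enumerate}
\item[(a)] If $f$ is h-quasiconvex, then $L[f]\ge0$ in $\Omega$ in the
viscosity sense.
\item[(b)] If $L[f]>0$ in $\Omega$ in the viscosity sense, then $f$ is
h-quasiconvex.
\end{enumerate}
\end{thm}

The Euclidean version is due to Barron, Goebel and Jensen \cite{BGJ}, and $C^2$
functions on $\H$ were treated by Calogero, Carcano and Pini \cite{CCP}. The
only earlier proof of Theorem~\ref{thm:main} that we know is the original one.
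For (b), it penalizes $f$ in a thin tube around a horizontal segment with
direction $(a,b,0)$ by a multiple of the quartic
\begin{equation}\label{eq:quartic}
(bx-ay)^2+\Big(z-\tfrac12(ax+by)(bx-ay)\Big)^2,
\end{equation}
and verifies by calculation that $aX_1+bX_2$ annihilates this polynomial.

We keep the penalization in a tube, but fill the tube with different lines.
Horizontal lines with a common direction twist around one another, which
accounts for the form of \eqref{eq:quartic}. We use instead the rays
perpendicular to the $z$-axis. These are horizontal, and they are coordinate
lines of the ordinary cylindrical coordinates $(r,\theta,z)$. The penalty
becomes $\theta^2+z^2$, and the calculation is replaced by the remark that this
function does not depend on $r$. The radial direction was used earlier by
Kijowski, Liu and Zhou \cite[proof of Theorem 2.6]{KLZ} for a first-order
characterization, with a different test function and a limiting argument.

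\subsection{Application to horizontal curvature flow}
The larger simplification concerns the level set equation
\begin{equation}\label{eq:flow}
u_t=|\nabla_Hu|\dive_H\big(\nabla_Hu/|\nabla_Hu|\big)
\quad\text{in }\H\times(0,\infty),
\end{equation}
where $\dive_H(f_1,f_2)=X_1f_1+X_2f_2$. As in \cite{KLZZ}, solutions are
considered in the class of functions that satisfy
\begin{equation}\label{eq:class}
u\le C\ \text{ in }\H\times[0,\infty),\qquad
u=C\ \text{ in }(\H\setminus K)\times[0,\infty)
\end{equation}
for some $C\in\R$ and some compact $K\subset\H$. The following comparison
principle, which gives uniqueness in this class, is a hypothesis both there and
here.
\begin{enumerate}
\item[(CP)] If a subsolution $u\in USC(\H\times[0,\infty))$ and a supersolution
$U\in LSC(\H\times[0,\infty))$ of \eqref{eq:flow} satisfy \eqref{eq:class} with
the same $C$ and $K$, and $u(\cdot,0)\le U(\cdot,0)$, then $u\le U$.
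\end{enumerate}
Ferrari, Liu and Manfredi \cite{FLM} proved it for functions that are
rotationally symmetric about the $z$-axis. To our knowledge the general case
is open.

\begin{thm}[Preservation of h-quasiconvexity]\label{thm:flow}
Assume (CP). Let $u\in C(\H\times[0,\infty))$ be a solution of \eqref{eq:flow}
satisfying \eqref{eq:class}. If $u_0=u(\cdot,0)$ is h-quasiconvex, then so is
$u(\cdot,t)$ for every $t\ge0$.
\end{thm}

This contains \cite[Theorems 1.2 and 4.5]{KLZZ}, where $u_0$ must be the
truncation of a uniformly h-quasiconvex function with a growth bound, or a
limit of such truncations; see Remark~\ref{rmk:uniform}. The proof there
approximates $u$ by the game values of \cite{FLM}, propagates a quantitative
convexity estimate through the game, passes to a relaxed limit, and applies a
version of Theorem~\ref{thm:main}(b) for an envelope of $L$. None of these
steps is needed below. By Theorem~\ref{thm:main}(a), $u$ is nondecreasing in
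time. This allows us to truncate $u$ on a single horizontal segment without
losing the supersolution property, and (CP) finishes the proof.

Monotonicity in time is already central to \cite{KLZZ}. Combining it with motion
along a segment is the idea of the game-theoretic proof of convexity preserving
in the Euclidean plane by Liu, Schikorra and Zhou \cite{LSZ}; see \cite{ST} for
recent related work. Our barrier can be viewed as a PDE counterpart of that
strategy. Discontinuous barriers built from sets are a standard tool of the
level set method \cite{BSS}.

The same barrier shows that, under (CP), every bounded open h-convex set stays
h-convex (Proposition~\ref{prop:sets}). This replaces the construction of
initial functions for star-shaped sets in \cite[Section 4.3]{KLZZ}.

\subsection{Notations}
We write $USC$ and $LSC$ for the classes of real-valued upper and lower
semicontinuous functions, and $|\cdot|$ for the Euclidean norm. When $\varphi$
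depends on time, $L[\varphi]$ is taken in the space variable.

\section{Horizontal quasiconvexity in the Heisenberg group}

\subsection{The operator along horizontal lines}

\begin{defi}[Viscosity inequalities]\label{def:visc}
A function $f\in USC(\Omega)$ satisfies $L[f]\ge0$ (resp., $L[f]>0$) in the
viscosity sense if $L[\varphi](\hat p)\ge0$ (resp., $L[\varphi](\hat p)>0$)
whenever $\varphi$ is smooth near $\hat p\in\Omega$ and $f-\varphi$ has a local
maximum at $\hat p$.
\end{defi}

In \cite{KLZZ} the test function is defined on all of $\Omega$ and the maximum
is strict. This gives the same notion, since multiplying $\varphi$ by a cutoff
and adding $|p-\hat p|^4$ does not change $L[\varphi](\hat p)$. The local
boundedness of $f$ assumed there will not be used.

For $v=(\eta,0)$, the line $s\mapsto p\cdot sv$ is an integral curve of
$\eta_1X_1+\eta_2X_2$. Hence the two inner products in \eqref{eq:L} are the
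second and first derivatives at $s=0$ of $g_v(s)=\varphi(p\cdot sv)$, and
\begin{equation}\label{eq:lines}
L[\varphi](p)=\min\{g_v''(0):\ v\text{ is a horizontal direction},\ g_v'(0)=0\}.
\end{equation}
In particular, $L$ commutes with left translations. The second derivative test
in one variable gives two facts.
\begin{enumerate}
\item[(L1)] If $L[\varphi](p)<0$, then $\varphi$ has a strict local maximum at
$p$ along some horizontal line.
\item[(L2)] If $\varphi$ has a local maximum at $p$ along some horizontal line,
then $L[\varphi](p)\le0$.
\end{enumerate}

\subsection{The necessary condition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $f-\varphi$ have a local maximum at $\hat p$. If $L[\varphi](\hat p)<0$,
then by (L1) the function $f=(f-\varphi)+\varphi$ has a strict local maximum at
$\hat p$ along a horizontal line. This is impossible for an h-quasiconvex
function.
\end{proof}

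This is the argument of \cite[Theorem 3.6]{KLZZ} in condensed form.

\subsection{The sufficient condition}
In cylindrical coordinates, each ray on which $\theta$ and $z$ are constant is
horizontal, because
\begin{equation}\label{eq:rays}
(r\cos\theta,\,r\sin\theta,\,z)=(0,0,z)\cdot r(\cos\theta,\sin\theta,0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that $f(w)>\max\{f(p),f(q)\}$ at a point $w$ of a horizontal segment
$[p,q]\subset\Omega$. After a left translation, the origin lies on the line
through $p$ and $q$ but outside $[p,q]$. Measuring the angle $\theta$ from this
segment, we have $[p,q]=\{a\le r\le b,\ \theta=z=0\}$ with $0<a<b$.

Since $\Omega$ is open and $f$ is upper semicontinuous, for small $\delta>0$
the compact set
\[
Q=\{a\le r\le b,\ \theta^2+z^2\le\delta^2\}
\]
lies in $\Omega$, and $f<f(w)$ on its two ends $r=a$ and $r=b$. Let
\[
\varphi=k(\theta^2+z^2),\qquad\text{where } k\delta^2>\max_Qf-f(w).
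\]
Then $f-\varphi<f(w)=(f-\varphi)(w)$ on $\partial Q$, so $f-\varphi$ attains
its maximum over $Q$ at an interior point $\hat p$. By hypothesis,
$L[\varphi](\hat p)>0$. But $\varphi$ is constant on the horizontal ray
\eqref{eq:rays} through $\hat p$, so $L[\varphi](\hat p)\le0$ by (L2). This is
a contradiction.
\end{proof}

\begin{rmk}[The function envelope]
Our test function satisfies $L[\varphi]\le0$ throughout $Q$. The proof is thus
unchanged if $L[\varphi](\hat p)>0$ in Definition~\ref{def:visc} is weakened to
$\limsup_{p\to\hat p}L[\varphi](p)>0$; compare \cite[Theorem 3.8]{KLZZ}.
\end{rmk}

\section{Convexity preserving for horizontal curvature flow}

\subsection{Horizontal segments as barriers}
Where $\nabla_H\varphi\ne0$, the right side of \eqref{eq:flow} evaluated on
$\varphi$ equals $L[\varphi]$. Where $\nabla_H\varphi=0$, the lower and upper
semicontinuous envelopes of this operator are the least and the greatest
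eigenvalue of $(\nabla_H^2\varphi)^\star$. So the lower envelope is exactly
$L$. Writing $L^\ast\ge L$ for the upper envelope, we can state the usual
definition \cite[Definition 4.1]{KLZZ} as follows.

\begin{defi}[Viscosity solutions of the flow]
A locally bounded $USC$ function $u$ is a subsolution of \eqref{eq:flow} if
$\varphi_t\le L^\ast[\varphi]$ at each local maximum of $u-\varphi$ in
$\H\times(0,\infty)$, for every smooth $\varphi$. A locally bounded $LSC$
function $u$ is a supersolution if $\varphi_t\ge L[\varphi]$ at each local
minimum of $u-\varphi$ there. A solution is a function with both properties.
\end{defi}

The key observation is that solutions obey the parabolic maximum principle on
each horizontal segment separately.

\begin{lem}[Maximum principle on a horizontal segment]\label{lem:segment}
Assume (CP), and let $u\in C(\H\times[0,\infty))$ be a solution of
\eqref{eq:flow} satisfying \eqref{eq:class}. Let $S=[p,q]$ be a horizontal
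segment, $T>0$ and $c\in\R$. If $u\le c$ on $S\times\{0\}$ and on
$\{p,q\}\times[0,T]$, then $u\le c$ on $S\times[0,T]$.
\end{lem}

\begin{proof}
Enlarge $K$ so that it contains $S$, and set
\[
U=\begin{cases}\min\{u,c\}&\text{on }S\times[0,T],\\
u&\text{elsewhere.}\end{cases}
\]
This function is lower semicontinuous because $S\times[0,T]$ is closed. It
satisfies \eqref{eq:class} and equals $u$ at $t=0$. If $U$ is a supersolution,
then (CP) gives $u\le U$, which is the assertion.

Let $U-\varphi$ have a local minimum at $(w,t)$ with $t>0$. If $U(w,t)=u(w,t)$,
then $u-\varphi$ also has a local minimum there, since $u\ge U$. Hence
$\varphi_t\ge L[\varphi]$ at $(w,t)$.

Otherwise $U(w,t)=c<u(w,t)$, so $t\le T$ and $w\in S\setminus\{p,q\}$. At the
points of $S\times[0,T]$ near $(w,t)$ we have
\[
\varphi-\varphi(w,t)\le U-c\le0.
\]
Looking at earlier times gives $\varphi_t(w,t)\ge0$. Looking along $S$ gives
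$L[\varphi](w,t)\le0$ by (L2). Thus $\varphi_t\ge L[\varphi]$ at $(w,t)$ in
this case too.
\end{proof}

\subsection{Preservation of h-quasiconvexity}
Every bounded h-quasiconvex $f\in USC(\H)$, regarded as independent of time, is
a subsolution of \eqref{eq:flow}. Indeed, at a local maximum of $f-\varphi$,
Theorem~\ref{thm:main}(a) gives
\begin{equation}\label{eq:stationary}
\varphi_t=0\le L[\varphi]\le L^\ast[\varphi].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
By \eqref{eq:stationary} and (CP), $u_0\le u(\cdot,h)$ for all $h\ge0$.
Applying (CP) to $u$ and $u(\cdot,\cdot+h)$, we see that $u$ is nondecreasing
in time.

Given a horizontal segment $[p,q]$ and $T>0$, put $c=\max\{u(p,T),u(q,T)\}$.
Monotonicity gives $u\le c$ on $\{p,q\}\times[0,T]$. As $u_0$ is
h-quasiconvex, it follows that $u_0\le c$ on $[p,q]$. By
Lemma~\ref{lem:segment}, $u(\cdot,T)\le c$ on $[p,q]$.
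\end{proof}

\begin{rmk}[Uniformly h-quasiconvex data]\label{rmk:uniform}
In \cite[Theorem 1.2]{KLZZ}, $u_0=\min\{\hat u_0,C\}$, where
$\hat u_0\in C(\H)$ satisfies a growth bound and, for some $\lambda,s_0>0$,
\[
\hat u_0(w)\le\max\{\hat u_0(w\cdot sv),\ \hat u_0(w\cdot(-sv))\}-\lambda s^2
\]
for all $w\in\H$, all horizontal directions $v$ and $0<s<s_0$. This inequality
prevents the maximum of $\hat u_0$ over a horizontal segment from being
attained at an interior point. So $\hat u_0$, and with it $u_0$, is
h-quasiconvex, and Theorem~\ref{thm:flow} applies.
\end{rmk}

\begin{rmk}[Rotational symmetry]
If $u$ is rotationally symmetric about the $z$-axis, only the symmetric case of
(CP) is needed. In the definition of $U$, replace $S$ by the union of its
rotations about that axis. This set is compact, and each rotated segment is
horizontal and satisfies the hypotheses of Lemma~\ref{lem:segment}. The same
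proof then applies, and all functions being compared are symmetric.
\end{rmk}

\subsection{General initial sets}
Lemma~\ref{lem:segment} also applies to a single sublevel set, with no convexity
assumption on the other levels. The only additional ingredient is the usual
relabeling of levels \cite{CGG,ES}.

\begin{prop}[Preservation of h-convex sets]\label{prop:sets}
Assume (CP). Let $u\in C(\H\times[0,\infty))$ be a solution of \eqref{eq:flow}
satisfying \eqref{eq:class}, and put $E_t=\{u(\cdot,t)<0\}$. If $E_0$ is
bounded and h-convex, then $E_t$ is h-convex for all $t\ge0$.
\end{prop}

\begin{proof}
It suffices to show that $E_{t+h}\subset E_t$ for all $t,h\ge0$. Indeed, if a
horizontal segment $S=[p,q]$ has its endpoints in $E_T$, then $u<0$ on the
compact set $(\{p,q\}\times[0,T])\cup(S\times\{0\})$, and
Lemma~\ref{lem:segment} yields $S\subset E_T$.

Write $u_0=u(\cdot,0)$, and note that $C\ge0$ since $E_0$ is bounded. The
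function equal to $\min u_0$ on $E_0$ and to $0$ elsewhere is upper
semicontinuous and h-quasiconvex, hence a subsolution by
\eqref{eq:stationary}. The function $\min\{u,0\}$ is a supersolution, being a
minimum of two supersolutions. Comparing them by (CP) gives $E_h\subset E_0$.

Now let $p\in E_{t+h}$, and choose $\delta>0$ with $u(p,t+h)<-2\delta$. The set
$\{u(\cdot,h)\le-\delta\}$ is a compact subset of $E_0$, so $u_0\le-\vep$ on it
for some $\vep>0$. Let $\beta(s)=\vep(e^{k(s+2\delta)}-1)$, with $k>0$ so large
that $\beta(-\delta)\ge C$. Since $\beta'>0$, formula \eqref{eq:lines} gives
$L[\beta\circ\varphi]=\beta'(\varphi)L[\varphi]$. Therefore $\beta\circ u$ is a
supersolution, and so is
\[
U=\min\{\beta(u(\cdot,\cdot+h)),\,C\}.
\]
We have $U>-\vep$ everywhere, and $U=C$ wherever $u(\cdot,\cdot+h)\ge-\delta$.
Hence $U$ satisfies \eqref{eq:class} and $U(\cdot,0)\ge u_0$. By (CP),
$u(p,t)\le U(p,t)<0$, that is, $p\in E_t$.
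\end{proof}

\end{document}
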